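\documentclass{amsproc}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\spec}{\operatorname{spec}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dG}{\mathrm{d}\Gamma}
\newcommand{\ph}{\mathrm{ph}}
\newcommand{\el}{\mathrm{el}}
\newcommand{\ren}{\mathrm{ren}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\hh}{\mathsf{h}}

\begin{document}

\title[The Dressed Electron in a Magnetic Field]{A Short Proof of the Ground State Criterion for the Dressed Electron in a Magnetic Field}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short, self-contained proof of a theorem of Amour, Faupin, Gr\'ebert and Guillot on a non-relativistic electron in a classical magnetic field, coupled to the quantized radiation field. For small non-zero coupling and small total momentum $P$ along the field, the fiber Hamiltonian has a ground state exactly when the derivative $E'(P)$ of its ground state energy vanishes, and its infrared renormalized version always has one. The proof rests on a quadratic form inequality for the velocity operator, obtained by an elementary induction over infrared scales. It uses no resolvent expansion and no spatial decay estimate. \textbf{MSC}: 81V10; 81Q10; 81Q15
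\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the model of \cite{AGG}. A non-relativistic electron moves in a classical magnetic field parallel to the $x_3$-axis and in an electrostatic potential, both independent of $x_3$, and is coupled to photons with an ultraviolet cutoff. The third component $P$ of the total momentum is conserved. One asks whether the Hamiltonian $H(P)$ at fixed $P$ has a ground state when no infrared regularization is imposed. Amour, Faupin, Gr\'ebert and Guillot \cite{AFGG} answered this for small coupling and small $P$. A ground state exists precisely when $E(P)=\inf\spec H(P)$ has zero derivative, and one always exists in a suitable coherent representation of the commutation relations. Our aim is to prove their theorem more simply.

Such representations were used for the Nelson model in \cite{Fr,Arai,Pizzo} and for a free electron in \cite{CF}. The main difficulty is to show that $E$ is somewhat better than differentiable. For a free electron this was done by renormalization group analysis in \cite{Chen} and by Pizzo's iterative perturbation theory in \cite{CFP,FP}; see \cite{KM} for the semi-relativistic model. The proof in \cite{AFGG} adapts \cite{CFP}. It compares spectral projections of Bogoliubov transformed Hamiltonians through Neumann series, estimates the terms using the exponential decay of ground states, and refers to \cite{CFP} for the final inductive bound.

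For a free particle there are also non-perturbative arguments. Absence of a ground state is proved in \cite{HH} wherever $\nabla E$ exists and is non-zero. Existence in the coherent representation is proved in \cite{HS,HHS} by convexity and compactness. These existence results allow large coupling, but they hold only for almost every momentum.

We treat every small $P$, and we never estimate the difference of two ground states. Let $v$ be the velocity operator and $u=(0,0,E'(P))$. We show that
\begin{equation}\label{eq:idea}
\pm(v_j-u_j)\le C\varepsilon^{-3/4}\big(H(P)-E(P)+\varepsilon\big)
\end{equation}
for all small $\varepsilon>0$. In words, the velocity is within $O(\varepsilon^{1/4})$ of $u$ in every state whose energy is within $\varepsilon$ of $E(P)$. The reason is that lowering $\varepsilon$ to $\rho\varepsilon$ multiplies the constant in such a bound by at most $C\rho^{-1/2}$, where the trivial factor would be $\rho^{-1}$. Both the regularity of $E$ and the theorem follow quickly from \eqref{eq:idea}.

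Subsection \ref{sub:model} defines the model. Subsection \ref{sub:results} states the results and relates the proof to earlier work.

\subsection{The model}\label{sub:model}

We work at fixed total momentum $P\in\R$ and, after a dilation, take the electron mass equal to $1$. The Hilbert space is $\HH=L^2(\R^2;\mathbb{C}^2)\otimes\mathcal{F}$, where $\mathcal{F}$ is the symmetric Fock space over $L^2(\R^3\times\mathbb{Z}_2)$, with vacuum $\Omega$. We write $x'=(x_1,x_2)$, $\kk=(k,\lambda)$, $k'=(k_1,k_2)$, and
\[
\phi(F)=\frac{a^*(F)+a(F)}{\sqrt2},\quad N=\dG(1),\quad H_\ph=\dG(|k|),\quad P_\ph=\dG(k_3).
\]
Let $a_1,a_2\in C^1(\R^2)$ be real, $b=\partial_1a_2-\partial_2a_1$, and $\Pi_j=-i\partial_j-ea_j(x')$. Let $V(x')$ be the electrostatic potential and $S=(S_1,S_2,S_3)$ the Pauli matrices. The electronic Hamiltonian is
\[
h=\tfrac12(\Pi_1^2+\Pi_2^2)+U,\qquad U=V-\tfrac e2S_3b .
\]
Our only hypothesis, in force throughout, is that of \cite{AFGG}:
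\begin{itemize}
\item[$\mathbf{(H_0)}$] $C_0^\infty(\R^2;\mathbb{C}^2)$ is a core for the self-adjoint operator $h$, and $e_0=\inf\spec h$ is a simple isolated eigenvalue.
\end{itemize}
Let $\varphi_\el$ be a normalized ground state of $h$, and let $\delta>0$ be the gap above $e_0$.

Fix $\Lambda>0$ and real orthonormal polarization vectors $\epsilon^\lambda(k)\perp k$. Put
\[
G(\kk)=\frac{\epsilon^\lambda(k)}{\sqrt{\pi|k|}}\one_{|k|\le\Lambda},\qquad A=\phi(Ge^{-ik'\cdot x'}),\qquad B=\phi(-ik\wedge G\,e^{-ik'\cdot x'}).
\]
With coupling constant $g$, the velocity and the fiber Hamiltonian are
\begin{equation}\label{eq:H}
v=(\Pi_1,\Pi_2,P-P_\ph)-gA,\qquad H_g(P)=\tfrac12v^2+U-\tfrac g2S\cdot B+H_\ph .
\end{equation}

We introduce the infrared cutoff and the change of representation together. A real measurable function $f$ is called \emph{admissible} if
\[
|f(\kk)|\le(1+2\Lambda)|g|\,|k|^{-3/2}\one_{|k|\le\Lambda}.
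\]
For $0\le\sigma\le\Lambda$ and any function $F$, write $F_\sigma=F\one_{|k|\ge\sigma}$. Define $v^f_\sigma$ and $H^f_\sigma$ from \eqref{eq:H} by replacing $G$ with $G_\sigma$ and $a(\kk)$ with $a(\kk)+f_\sigma(\kk)/\sqrt2$. Explicitly, the second replacement is
\begin{equation}\label{eq:shift}
\phi(F)\to\phi(F)+\Re(F,f_\sigma),\qquad \dG(\mu)\to\dG(\mu)+\phi(\mu f_\sigma)+\tfrac12(f_\sigma,\mu f_\sigma),
\end{equation}
for $\mu=|k|,k_3$. The integrals converge even for $\sigma=0$. We often drop the superscript $f$. Thus $H^0_0=H_g(P)$, while $H_\Lambda=h+\frac12(P-P_\ph)^2+H_\ph$ is the free Hamiltonian. Set
\[
T=H_\Lambda-e_0+1,\qquad \QQ=D(T^{1/2}),\qquad \omega_\sigma=\dG(|k|\one_{|k|<\sigma}).
\]
Let $\mathcal{D}$ be the span of the vectors $\varphi\otimes\xi$, where $\varphi\in C_0^\infty$ and $\xi$ has finitely many photons and compactly supported wave functions. This is a core for $T$. Inequalities between operators are meant as quadratic forms, and $C$ denotes constants depending only on $\Lambda$ and $h$. The following estimate is proved in the appendix.

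\begin{prop}\label{prop:form}
For $|g|\le1$, $P\in\R$, admissible $f$ and $0\le\tau\le\sigma\le\Lambda$,
\begin{equation}\label{eq:form}
\pm(H_\tau-H_\sigma),\ \ \pm(v_{\tau,j}-v_{\sigma,j})\ \le\ C|g|\,(\sigma T+\omega_\sigma)\qquad\text{on }\mathcal{D}.
\end{equation}
\end{prop}

Taking $\sigma=\Lambda$ gives $\pm(H_\tau-H_\Lambda)\le C|g|T$. For small $g$ the form $H_\tau$ therefore extends to a closed semibounded form on $\QQ$, and we use the same symbol for the associated self-adjoint operator. A self-adjoint realization on $D(H_\Lambda)$, as used in \cite{AGG,AFGG}, has its domain in $\QQ$ and so coincides with this one. We put $E_g(P)=\inf\spec H_g(P)$.

For $\sigma>0$ we have $f_\sigma\in L^2$. The Weyl operator $W(f_\sigma)=e^{i\phi(if_\sigma)}$ then preserves $\QQ$ and implements \eqref{eq:shift}:
\begin{equation}\label{eq:Weyl}
H^f_\sigma=W(f_\sigma)H^0_\sigma W(f_\sigma)^*,\qquad v^f_\sigma=W(f_\sigma)v^0_\sigma W(f_\sigma)^*.
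\end{equation}

\subsection{Results and comments}\label{sub:results}

We begin with the regularity of the energy.

\begin{theorem}\label{thm:reg}
Assume $\mathbf{(H_0)}$. There are $g_0,P_0>0$ such that, for $|g|\le g_0$ and $|P|\le P_0$, the function $E_g$ is differentiable at $P$ and, for $|t|\le\Lambda$,
\begin{gather}
-\tfrac12|t|\le E_g(P+t)-E_g(P)\le\tfrac12|t|+t^2,\label{eq:lip}\\
|E_g(P+t)-E_g(P)-tE_g'(P)|\le C|t|^{4/3}.\label{eq:taylor}
\end{gather}
\end{theorem}

Adding \eqref{eq:taylor} at two points shows that $E_g'$ is H\"older continuous with exponent $1/3$. The proof applies with the same constants when $G$ is replaced by $G_\sigma$, so it also recovers \cite[Theorem 1.2]{AFGG}, where the exponent is below $1/4$. It does not give the $C^2$ property known for a free electron \cite{Chen,FP}.

With $s(t)=(E_g(P)-E_g(P-t))/t$, define
\begin{equation}\label{eq:f}
f^\ren(\kk)=\frac{gG_3(\kk)\,s(k_3)}{|k|-k_3s(k_3)},\qquad f^*(\kk)=\frac{gG_3(\kk)\,E_g'(P)}{|k|-k_3E_g'(P)}.
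\end{equation}
By \eqref{eq:lip}, both denominators are at least $|k|/2$ and both functions are admissible. The renormalized Hamiltonian is $H_g^\ren(P)=H_0^{f^\ren}$. The main theorem is the following.

\begin{theorem}\label{thm:main}
Assume $\mathbf{(H_0)}$. There are $g_0,P_0>0$ such that, for $|g|\le g_0$ and $|P|\le P_0$:
\begin{itemize}
\item[(i)] $H_g(P)$ has a ground state if and only if $gE_g'(P)=0$;
\item[(ii)] $H^\ren_g(P)$ has a ground state.
\end{itemize}
More generally, for every admissible $f$, the operator $H^f_0$ has a ground state if and only if $f-f^*\in L^2$.
\end{theorem}

Parts (i) and (ii) are \cite[Theorem 1.3]{AFGG}, with two slips corrected. First, the criterion $E_g'(P)=0$ stated there requires $g\ne0$, since the free Hamiltonian has a ground state for every small $P$. Second, the dressing function printed there is $f^\ren/2$, because a factor $2$ is lost in the pull-through formula. The last assertion of Theorem \ref{thm:main} shows that the normalization in \eqref{eq:f} is the right one. The signs in \eqref{eq:shift} are those dictated by \eqref{eq:Weyl}, which is also the defining relation in \cite{AFGG}.

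Several ingredients of the proof are known. The geometric sequence of cutoffs, with a spectral gap at each step, is due to Pizzo \cite{Pizzo}; Lemma \ref{lem:gap} follows the min-max version in \cite{AFGG}. The first bound of Lemma \ref{lem:L} is a variant of \cite[Lemma 4.3]{AGG}. Energies at neighbouring momenta are used to control resolvents in \cite{HS,HHS,Fu}. Section \ref{sec:main} keeps the scheme of \cite{AFGG}: a pull-through formula with its coherent part subtracted \cite{Fr,Pizzo,CF}, the overlap argument of \cite{BFS} for existence, and the argument of \cite[Lemma 2.6]{DG} and \cite{HH} for absence.

The step that we believe to be new is Lemma \ref{lem:step}. It uses the same cancellation as \cite{Pizzo,CFP}, namely that the centred velocity has zero expectation in the ground state. Here the cancellation serves to propagate an operator inequality, in the manner of Campanato's iteration in elliptic regularity. In addition, gauge invariance lets us treat the directions $x_1,x_2$ like momenta on which the energy does not depend, and this makes decay estimates unnecessary.

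Section \ref{sec:main} deduces Theorem \ref{thm:main} from \eqref{eq:idea}. The appendix proves Proposition \ref{prop:form}, the bound \eqref{eq:idea} and Theorem \ref{thm:reg}. No result of the papers just cited is assumed.

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

For admissible $f$ and $k\in\R^3$, set
\[
E_\sigma=\inf\spec H_\sigma,\qquad K_\sigma=H_\sigma-E_\sigma,\qquad L_\sigma(k)=K_\sigma-k\cdot v_\sigma+\tfrac12|k|^2+|k|.
\]
We regard forms on $\QQ$ as maps from $\QQ$ to its dual $\QQ^*$. We shall often use that, for a symmetric form $X$,
\begin{equation}\label{eq:CS}
\pm X\le Y\quad\Longrightarrow\quad|\langle\psi,X\xi\rangle|\le\|Y^{1/2}\psi\|\,\|Y^{1/2}\xi\|.
\end{equation}
The next proposition collects what is proved in the appendix.

\begin{prop}\label{prop:key}
There are $g_0,P_0>0$ and $\rho\in(0,1)$ such that the following holds for $|g|\le g_0$, $|P|\le P_0$ and admissible $f$. Let $\Sigma=\{\Lambda\rho^n:n\ge0\}$, $\sigma\in\Sigma\cup\{0\}$ and $u=(0,0,E'_g(P))$. Then $|E_\sigma-E_g(P)|\le C|g|\sigma$, and $H_\sigma$ has a ground state if $\sigma>0$. Moreover,
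\begin{gather}
E_\sigma\le e_0+\tfrac12P^2+C|g|,\qquad T\le C(K_\sigma+1),\label{eq:rough}\\
L_\sigma(k)\ge\tfrac12|k|,\qquad K_\sigma+|k|\le2(1+|k|)L_\sigma(k)\qquad(k\in\R^3),\label{eq:L}\\
\pm(v_{\sigma,j}-u_j)\le C\varepsilon^{-3/4}(K_\sigma+\varepsilon)\qquad(\sigma\le\varepsilon\le\Lambda,\ \varepsilon>0).\label{eq:key}
\end{gather}
\end{prop}

\begin{lemma}\label{lem:pull}
Let $\sigma\in\Sigma\cup\{0\}$, let $\Psi$ be a normalized ground state of $H^f_\sigma$, and let $\theta(x')$ be the indicator function of a disc. Then
\begin{equation}\label{eq:pull}
\int\Big\|\theta\Big(a(\kk)-\frac{f^*_\sigma(\kk)-f_\sigma(\kk)}{\sqrt2}\Big)\Psi\Big\|^2d\kk\le C_\theta\,g^2 .
\end{equation}
\end{lemma}

\begin{proof}
Drop the index $\sigma$ from $K$, $L$ and $v$, and put
\[
c(\kk)=e^{ik'\cdot x'}\Big(a(\kk)+\frac{f_\sigma(\kk)}{\sqrt2}\Big),\qquad J(\kk)=\frac g{\sqrt2}\Big(G_\sigma\cdot v-\frac i2S\cdot(k\wedge G_\sigma)\Big).
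\]
The commutation relations give $c(\kk)v=(v-k)c(\kk)-gG_\sigma/\sqrt2$. Since $k\cdot G=0$, we obtain on $\mathcal{D}$
\begin{equation}\label{eq:comm}
L(k)c(\kk)=c(\kk)K+J(\kk).
\end{equation}
By \eqref{eq:rough} and \eqref{eq:L}, $L(k):\QQ\to\QQ^*$ is invertible, locally uniformly in $k\ne0$. We claim that
\begin{equation}\label{eq:pt}
c(\kk)\Psi=L(k)^{-1}J(\kk)\Psi\qquad\text{for a.e. }\kk.
\end{equation}

To justify this, restrict $k$ to a compact set not containing $0$. There $e^{ik'\cdot x'}$ is uniformly bounded on $\QQ$ and on $\QQ^*$, by \eqref{eq:gauge} below, and commuting $a(\kk)$ through $T$ changes $T$ into a comparable operator. Hence, on vectors with at most $\ell$ photons, $c(\cdot)$ maps $\QQ$ to $L^2(d\kk;\QQ)$ and $\QQ^*$ to $L^2(d\kk;\QQ^*)$ with norm $O(\ell^{1/2})$. So \eqref{eq:comm} extends to $\chi_\ell\Psi$, where $\chi_\ell=(1-N/\ell)_+$.

Now $K$ is the sum of five parts that change $N$ by $0,\pm1,\pm2$. Each is bounded from $\QQ$ to $\QQ^*$, being a Fourier coefficient of $t\mapsto e^{itN}Ke^{-itN}$. Thus $K\chi_\ell\Psi=[K,\chi_\ell]\Psi$ is $O(\ell^{-1})$ in $\QQ^*$, and it has at most $\ell+2$ photons. It follows that $c(\cdot)K\chi_\ell\Psi\to0$ in $L^2(d\kk;\QQ^*)$. Since $\chi_\ell\Psi\to\Psi$ in $\QQ\subset D(H_\ph^{1/2})$, we obtain \eqref{eq:pt}.

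In particular $c(\kk)\Psi=0$ unless $\sigma\le|k|\le\Lambda$. For such $k$, put $w=v-u$. We have $K\Psi=0$ and $f^*(|k|-k\cdot u)=gG\cdot u$, so \eqref{eq:pt} becomes
\[
\big(\sqrt2\,c(\kk)-f^*\big)\Psi=L(k)^{-1}\Big[(gG+f^*k)\cdot w-\tfrac{ig}2S\cdot(k\wedge G)-\tfrac12f^*|k|^2\Big]\Psi .
\]
By \eqref{eq:L}, followed by \eqref{eq:CS} and \eqref{eq:key} with $\varepsilon=|k|$,
\[
\|L(k)^{-1}w_j\Psi\|\le C|k|^{-1/2}\|(K+|k|)^{-1/2}w_j\Psi\|\le C|k|^{-3/4}.
\]
The coefficient of $w$ is $O(|g||k|^{-1/2})$. The other two terms in the bracket are $O(|g||k|^{1/2})$, and $\|L(k)^{-1}\|\le2/|k|$. Therefore
\[
\big\|\big(\sqrt2\,c(\kk)-f^*_\sigma(\kk)\big)\Psi\big\|\le C|g|\,|k|^{-5/4}\one_{|k|\le\Lambda},
\]
which is square integrable. To conclude, multiply by $\theta e^{-ik'\cdot x'}$ and use
\[
|\theta\,(e^{-ik'\cdot x'}-1)f^*|\le C_\theta|g||k|^{-1/2}\one_{|k|\le\Lambda}.\qedhere
\]
\end{proof}

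\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose first that $H^f_0$ has a ground state $\Psi$. Choose $\theta$ and $\ell$ such that the $\ell$-photon component $\theta\Psi^{(\ell)}$ is non-zero. The $\ell$-photon component of $a(\kk)\Psi$ is $\sqrt{\ell+1}\,\Psi^{(\ell+1)}(\kk,\cdot)$, which is square integrable in $\kk$. By \eqref{eq:pull} with $\sigma=0$, so is $(f^*-f)(\kk)\,\theta\Psi^{(\ell)}$. Hence $f-f^*\in L^2$.

For the converse, let $\Phi_\sigma$ be a normalized ground state of $H^{f^*}_\sigma$, for $\sigma\in\Sigma$. By \eqref{eq:form} and \eqref{eq:rough},
\[
\langle\Phi_\sigma,(h-e_0)\Phi_\sigma\rangle\le\langle\Phi_\sigma,(H_\Lambda-e_0)\Phi_\sigma\rangle\le C\kappa^2,\qquad\kappa=|g|^{1/2}+|P|.
\]
By $\mathbf{(H_0)}$, therefore, $\|\Phi_\sigma-\varphi_\el\otimes\xi_\sigma\|\le C\kappa$ for some $\xi_\sigma\in\mathcal{F}$. Fix $\theta$ with $\|\theta\varphi_\el\|\ge1/2$. Lemma \ref{lem:pull} with $f=f^*$ gives $\|\theta\one_{N\ge1}\Phi_\sigma\|\le C|g|$, and hence $\|\one_{N\ge1}\xi_\sigma\|\le C\kappa$. After decreasing $g_0$ and $P_0$, we have $|\langle\varphi_\el\otimes\Omega,\Phi_\sigma\rangle|\ge1/2$ for all $\sigma\in\Sigma$. So $\Phi_\sigma$ converges weakly to some $\Phi\ne0$ along a sequence $\sigma\to0$.

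Now let $f$ be admissible, with $d=f-f^*\in L^2$. By \eqref{eq:Weyl}, $\Psi_\sigma=W(d_\sigma)\Phi_\sigma$ is a ground state of $H^f_\sigma$. Since $W(d_\sigma)^*\to W(d)^*$ strongly, $\Psi_\sigma$ converges weakly to $\Psi=W(d)\Phi\ne0$. The convergence is also weak in $\QQ$, where $\Psi_\sigma$ is bounded by \eqref{eq:rough}. For $\eta\in\QQ$, \eqref{eq:form} and \eqref{eq:CS} give
\[
|\langle\eta,(H^f_0-E_0)\Psi_\sigma\rangle|\le C\|(\sigma T+\omega_\sigma)^{1/2}\eta\|+|E_\sigma-E_0|\,\|\eta\|\longrightarrow0 .
\]
Thus $\Psi$ is a ground state of $H^f_0$, and the last assertion of the theorem is proved.

For (i), take $f=0$. On $|k|\le\Lambda$ the function $\sum_\lambda|f^*|^2$ is homogeneous of degree $-3$, so it is integrable only if it vanishes, that is, if $gE'_g(P)=0$. For (ii), \eqref{eq:f} and \eqref{eq:taylor} give
\[
|f^\ren-f^*|\le4|gG_3|\,\frac{|s(k_3)-E_g'(P)|}{|k|}\le C|g||k|^{-7/6}\one_{|k|\le\Lambda},
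\]
which is square integrable.
\end{proof}

\appendix

\section{Uniform bounds on the velocity and regularity of the energy}

We start with the form estimate. Let $\hh=h-e_0+1$ and $\Pi=(\Pi_1,\Pi_2)$. For $z\in\R^2$ we have $e^{-iz\cdot x'}\hh\,e^{iz\cdot x'}=\hh+z\cdot\Pi+\frac12|z|^2$, and the left side is positive. Consequently
\begin{equation}\label{eq:gauge}
\pm t\,\Pi_j\le\hh+t^2\quad(t\in\R),\qquad e^{-iz\cdot x'}\hh\,e^{iz\cdot x'}\le(2+|z|^2)\,\hh .
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:form}]
Let $\sigma>0$ and $\psi\in\mathcal{D}$. Write
\[
v_\sigma=v_\Lambda+X_\sigma,\qquad H_\sigma=H_\Lambda+\Re(X_\sigma\cdot v_\Lambda)+\tfrac12X_\sigma^2+Y_\sigma ,
\]
and put $X=X_\tau-X_\sigma$, $Y=Y_\tau-Y_\sigma$. Then
\[
H_\tau-H_\sigma=\Re(X\cdot v_\Lambda)+\tfrac12\Re\big(X\cdot(X_\tau+X_\sigma)\big)+Y .
\]
Up to Pauli matrices, $X_j$ and $Y$ are sums of fields $\phi(F)$ with $|F|\le C|g||k|^{-1/2}\one_{|k|<\sigma}$ and of functions of $x'$ bounded by $C|g|\sigma$. The standard bounds $\|a(F)\psi\|\le\||k|^{-1/2}F\|\,\|\omega_\sigma^{1/2}\psi\|$ and $\|a^*(F)\psi\|\le\|a(F)\psi\|+\|F\|\|\psi\|$ give
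\begin{equation}\label{eq:XY}
\|X_j\psi\|+\|Y\psi\|\le C|g|\sigma^{1/2}\|(\omega_\sigma+\sigma)^{1/2}\psi\|.
\end{equation}
The vectors $\psi$, $(P-P_\ph)\psi$ and $(X_\tau+X_\sigma)_j\psi$ have norm at most $C\|T^{1/2}\psi\|$. The Cauchy--Schwarz inequality therefore bounds $v_\tau-v_\sigma=X$ as claimed, and likewise every term of $H_\tau-H_\sigma$ except $\Re(X_j\Pi_j)$, $j=1,2$.

For these two terms, $X_j=-g(R+R^*)/\sqrt2$ with
\[
R=\int_{\tau\le|k|<\sigma}G_j(\kk)\,e^{ik'\cdot x'}\big(a(\kk)+f(\kk)/\sqrt2\big)\,d\kk .
\]
The commutator $g[\Pi_j,R]$ obeys \eqref{eq:XY}, so it suffices to estimate $\langle\psi,\Pi_jR\psi\rangle$. By \eqref{eq:gauge} and \eqref{eq:CS}, the part containing $f$ is at most $C\sigma\langle\psi,\hh\psi\rangle$. Let $\xi$ be the remaining part of $R\psi$, and let $Z=(1+\omega_\sigma/\sigma)^{1/2}$. As $Z$ acts on the photons only, we may take $t=Z$ in \eqref{eq:gauge}. Then \eqref{eq:CS} gives
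\[
|\langle\psi,\Pi_j\xi\rangle|\le\|(\hh+Z^2)^{1/2}\psi\|\,\big(\|\hh^{1/2}Z^{-1}\xi\|+\|\xi\|\big).
\]
Here $\|\xi\|\le C\sigma\|Z\psi\|$. For $|k|<\sigma$ we have $\|Z^{-1}a(\kk)\eta\|^2\le2\|a(\kk)Z^{-1}\eta\|^2$, so \eqref{eq:gauge} and the Cauchy--Schwarz inequality yield
\[
\|\hh^{1/2}Z^{-1}\xi\|^2\le C\sigma\int_{|k|<\sigma}|k|\,\|a(\kk)Z^{-1}\hh^{1/2}\psi\|^2d\kk\le C\sigma^2\|\hh^{1/2}\psi\|^2 .
\]
Hence $|\langle\psi,\Pi_j\xi\rangle|\le C\sigma\langle\psi,(\hh+Z^2)\psi\rangle\le C\langle\psi,(\sigma T+\omega_\sigma)\psi\rangle$.
\end{proof}

\subsection{Existence of a spectral gap}

From now on $g$ and $P$ are small and $f$ is a fixed admissible function. The bound $\pm(H_\sigma-H_\Lambda)\le C|g|T$ and the trial state $\varphi_\el\otimes\Omega$ give \eqref{eq:rough}. Since that bound is uniform in the momentum, it also gives $H_\sigma(P')\ge e_0-C|g|$ for every $P'\in\R$. For $q\in\R^3$, put
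\begin{equation}\label{eq:D}
D_\sigma(q)=K_\sigma-q\cdot v_\sigma+\tfrac12|q|^2=e^{iq'\cdot x'}\big(H_\sigma(P-q_3)-E_\sigma(P)\big)e^{-iq'\cdot x'} .
\end{equation}

\begin{lemma}\label{lem:L}
The inequalities \eqref{eq:L} hold for all $\sigma\in[0,\Lambda]$.
\end{lemma}

\begin{proof}
Drop the index $\sigma$. For small $g$ and $P$ we have $D(q)\ge-C|g|-\frac12P^2\ge-\frac18$ for all $q$. Thus $D(q)\ge-|q|/2$ if $|q|\ge1/2$. Next,
\[
D(tq)=(1-t)K+tD(q)-\tfrac12t(1-t)|q|^2 .
\]
For $|q|=1/2$ and $0\le t\le1$ this is at least $-t/4=-|tq|/2$. Hence $L(q)=D(q)+|q|\ge|q|/2$ for all $q$. The same identity with $t=1/2$ gives $K=2D(q)-D(2q)+|q|^2$. Therefore $K+|q|\le2L(q)+|q|^2\le2(1+|q|)L(q)$.
\end{proof}

For $\sigma>0$, factor $\HH=\HH_\sigma\otimes\mathcal{F}^\sigma$, where $\mathcal{F}^\sigma$ is the Fock space of the \emph{soft} photons, those with $|k|<\sigma$. We identify $\HH_\sigma$ with the subspace without soft photons, and a hat denotes restriction to it. On $\mathcal{F}^\sigma$, the soft energy $\omega_\sigma$ and the soft momentum $q=(0,0,\dG(k_3\one_{|k|<\sigma}))$ are multiplication operators, with $|q|\le\omega_\sigma$. They commute with $K_\sigma$ and $v_\sigma$, and
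\begin{equation}\label{eq:fiber}
K_\sigma=\hat L_\sigma(q)+\omega_\sigma-|q|,\qquad v_\sigma=\hat v_\sigma-q .
\end{equation}
Applying Lemma \ref{lem:L} at each value of $q$, we find
\begin{equation}\label{eq:soft}
K_\sigma\ge\tfrac12\omega_\sigma,\qquad\text{and}\qquad\hat K_\sigma+\omega_\sigma\le2(1+\Lambda)K_\sigma\ \text{ on }\{\omega_\sigma\le\sigma\}.
\end{equation}
In particular $\inf\spec\hat K_\sigma=0$, for otherwise $K_\sigma$ would have a positive lower bound.

\begin{lemma}\label{lem:compare}
For $0\le\tau\le\sigma\le\Lambda$ we have $|E_\tau-E_\sigma|\le C|g|\sigma$ and
\begin{equation}\label{eq:compare}
\pm(K_\tau-K_\sigma),\ \ \pm(v_{\tau,j}-v_{\sigma,j})\ \le\ C|g|\,(K_\sigma+\sigma).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:rough} and \eqref{eq:soft}, $\sigma T+\omega_\sigma\le C(K_\sigma+\sigma)$. So \eqref{eq:form} gives the bound on the velocities, and also
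\[
(1-C|g|)K_\sigma-C|g|\sigma\le H_\tau-E_\sigma\le(1+C|g|)K_\sigma+C|g|\sigma .
\]
Taking infima bounds $E_\tau-E_\sigma$, and the bound on $K_\tau-K_\sigma$ follows.
\end{proof}

By \eqref{eq:Weyl}, $E_\sigma$ does not depend on $f$ when $\sigma>0$. Lemma \ref{lem:compare} then shows that $E_0=E_g(P)$ for every admissible $f$.

Let $\gamma=\min(1/4,\delta/\Lambda)$, $0<\rho\le1/2$ and $\Sigma=\{\Lambda\rho^n:n\ge0\}$. The number $\rho$ will be fixed after Lemma \ref{lem:step}; \emph{until then the constants $C$ do not depend on it}. We take $|g|$ so small, depending on $\rho$, that \eqref{eq:compare} implies
\begin{equation}\label{eq:shell}
\pm(K_\tau-K_\sigma),\ \ \pm(v_{\tau,j}-v_{\sigma,j})\ \le\ \tfrac\gamma2(K_\sigma+\tau)\qquad\text{for }\tau=\rho\sigma .
\end{equation}

\begin{lemma}\label{lem:gap}
For each $\sigma\in\Sigma$ there is a unit vector $\Phi_\sigma\in\HH_\sigma$ such that $\hat K_\sigma\Phi_\sigma=0$ and $\hat K_\sigma\ge\gamma\sigma$ on $\HH_\sigma\ominus\mathbb{C}\Phi_\sigma$.
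\end{lemma}

\begin{proof}
For $\sigma=\Lambda$ take $\varphi_\el\otimes\Omega$, since $K_\Lambda\ge h-e_0+\frac12H_\ph$ when $|P|\le1/2$. Assume the claim for $\sigma$, and let $\tau=\rho\sigma$. Both $\HH_\sigma$ and $\HH_\tau\ominus\HH_\sigma$ reduce $K_\sigma$, and on the latter $K_\sigma\ge\omega_\sigma/2\ge\tau/2$. So $K_\sigma\ge2\gamma\tau$ on $\HH_\tau\ominus\mathbb{C}\Phi_\sigma$. By \eqref{eq:shell}, the form $\hat K_\tau$ is at least $\gamma\tau$ on this subspace of codimension one. Since $\inf\spec\hat K_\tau=0$, the min-max principle gives the claim for $\tau$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:reg} and Proposition \ref{prop:key}}

For $\sigma\in\Sigma$, set $u_\sigma=\langle\Phi_\sigma,v_\sigma\Phi_\sigma\rangle\in\R^3$. By \eqref{eq:Weyl}, this vector does not depend on $f$. The next lemma is the heart of the proof.

\begin{lemma}\label{lem:step}
Let $\sigma\in\Sigma$, $\tau=\rho\sigma$ and $\beta\ge1$. If $\pm(v_{\sigma,j}-u_{\sigma,j})\le\beta(K_\sigma+\sigma)$, then
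\[
\pm(v_{\tau,j}-u_{\tau,j})\le C\beta\rho^{-1/2}(K_\tau+\tau),\qquad|u_{\tau,j}-u_{\sigma,j}|\le C\beta\rho^{-1/2}\tau .
\]
\end{lemma}

\begin{proof}
Let $w=v_{\sigma,j}-u_{\sigma,j}$. First take $\psi\in\HH_\sigma\cap\QQ$, and write $\psi=z\Phi_\sigma+\psi^\perp$ with $\psi^\perp\perp\Phi_\sigma$. Put $y=\|\hat K_\sigma^{1/2}\psi\|$. The gap gives $\|(\hat K_\sigma+\sigma)^{1/2}\psi^\perp\|\le Cy$, while $\|(\hat K_\sigma+\sigma)^{1/2}\Phi_\sigma\|=\sigma^{1/2}$. The diagonal term $\langle\Phi_\sigma,w\Phi_\sigma\rangle$ vanishes. So the hypothesis and \eqref{eq:CS} give
\[
|\langle\psi,w\psi\rangle|\le C\beta\big(\sigma^{1/2}\|\psi\|\,y+y^2\big)\le C\beta\rho^{-1/2}\big(y^2+\tau\|\psi\|^2\big).
\]
That is, $\pm\hat w\le C\beta\rho^{-1/2}(\hat K_\sigma+\tau)$.

Next we add the soft photons. On $\{\omega_\sigma\le\sigma\}$, \eqref{eq:fiber} and \eqref{eq:soft} give
\[
\pm w\le C\beta\rho^{-1/2}(\hat K_\sigma+\tau)+\omega_\sigma\le C\beta\rho^{-1/2}(K_\sigma+\tau).
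\]
On $\{\omega_\sigma>\sigma\}$ we have $\sigma\le2K_\sigma$, so the hypothesis itself gives $\pm w\le3\beta K_\sigma$. As $\omega_\sigma$ commutes with $w$ and $K_\sigma$, the bound $\pm w\le C\beta\rho^{-1/2}(K_\sigma+\tau)$ holds on all of $\QQ$.

Finally we lower the cutoff. By \eqref{eq:shell},
\[
\pm(v_{\tau,j}-u_{\sigma,j})\le C\beta\rho^{-1/2}(K_\tau+\tau).
\]
Taking the expectation in $\Phi_\tau$ bounds $u_{\tau,j}-u_{\sigma,j}$. Adding the two bounds gives the first assertion.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key} and Theorem \ref{thm:reg}]
Fix $\rho$ so that the constant of Lemma \ref{lem:step} satisfies $C\rho^{-1/2}\le\rho^{-3/4}$. Then fix $g_0$ so that \eqref{eq:shell} holds. For $\sigma=\Lambda$, the hypothesis of Lemma \ref{lem:step} holds with a constant $\beta$, because $\pm v_{\Lambda,j}\le CT$. By induction, for all $\nu\in\Sigma$,
\[
\pm(v_{\nu,j}-u_{\nu,j})\le C\nu^{-3/4}(K_\nu+\nu),\qquad|u_{\rho\nu}-u_\nu|\le C\nu^{1/4}.
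\]
Hence $u=\lim_{\nu\to0}u_\nu$ exists, does not depend on $f$, and satisfies $|u-u_\nu|\le C\nu^{1/4}$.

Given $\sigma$ and $\varepsilon$ as in \eqref{eq:key}, let $\nu$ be the largest element of $\Sigma$ with $\nu\le\varepsilon$. Then $\sigma\le\nu$ and $\rho\varepsilon\le\nu\le\varepsilon$, so \eqref{eq:compare} gives
\[
\pm(v_{\sigma,j}-u_j)\le C\nu^{-3/4}(K_\nu+\nu)\le C\varepsilon^{-3/4}(K_\sigma+\varepsilon).
\]
This is \eqref{eq:key}, except that $u$ has still to be identified.

Take $f=0$ and $\sigma=0$, and drop the index $\sigma$. By \eqref{eq:D},
\[
\inf\spec D(q)=E_g(P-q_3)-E_g(P).
\]
The bounds \eqref{eq:lip} follow from $D(q)\ge-|q|/2$ and $D(q)+D(-q)=2K+|q|^2$. For small $t\ne0$, choose $\varepsilon=(C|t|)^{4/3}$ in \eqref{eq:key}, so that $\pm t(v_j-u_j)\le K+\varepsilon$. With $\mathbf{e}_j$ the $j$-th unit vector, this gives
\[
-\varepsilon\le D(-t\mathbf{e}_j)-tu_j-\tfrac12t^2\le2K+\varepsilon .
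\]
Therefore $|\inf\spec D(-t\mathbf{e}_j)-tu_j|\le C|t|^{4/3}$. For $j=1,2$ the infimum is $0$, so $u_1=u_2=0$. For $j=3$ we conclude that $E_g$ is differentiable at $P$, that $E_g'(P)=u_3$, and that \eqref{eq:taylor} holds for small $t$. For the remaining $t$, \eqref{eq:taylor} follows from \eqref{eq:lip}. This proves Theorem \ref{thm:reg} and \eqref{eq:key}. The other assertions of Proposition \ref{prop:key} were proved in the preceding subsection.
\end{proof}

\end{document}
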